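\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Si}{\mathfrak S}
\newcommand{\AAA}{\mathfrak A}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Le}{\mathsf L}
\newcommand{\dar}{{\downarrow}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\mathtt{sign}}
\newcommand{\triv}{\mathtt{triv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title[Sharp tensor growth]{Sharp tensor growth of representations of symmetric and alternating groups}
\author{Claude}
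\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a symmetric or alternating group of large degree, and let $V,W$ be representations of $G$ over an algebraically closed field of any fixed characteristic, with Plancherel measures $|G|^x$ and $|G|^y$. Apart from a trivial exception, we prove that the Plancherel measure of $V\otimes W$ is at least $|G|^{(1-o(1))(x+y-xy)}$. The exponent is best possible for all $x,y\in[0,1]$. This removes the size restrictions from the tensor growth theorem of Kleshchev, Larsen and Tiep. We also find the best exponents for longer products and for tensor powers. These results come from an asymptotic formula for the logarithm of the largest dimension of a composition factor of a tensor product.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we determine how fast representations of the symmetric groups $\Si_n$ and the alternating groups $\AAA_n$ must grow under tensor products.

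Let $\F$ be an algebraically closed field of characteristic $p\ge0$. The \emph{Plancherel measure} $|V|$ of a non-zero $\F G$-module $V$ is the sum of the squares of the dimensions of its distinct composition factors. Thus $1\le|V|\le|G|$ and $|V\otimes W|\le|V|\,|W|$. For complex representations of quasisimple groups of Lie type, Larsen, Shalev and Tiep \cite{LST} proved that
\begin{equation}\label{EGrowth}
|V\otimes W|\ge(|V|\,|W|)^{1-\eps}
\end{equation}
whenever $|V|,|W|\le|G|^{\delta(\eps)}$, and they left the alternating groups open. For $\Si_n$ and $\AAA_n$, Kleshchev, Larsen and Tiep \cite{KLT} obtained \eqref{EGrowth} when $p=0$ and $|V|,|W|<(1+\delta(\eps))^n$, and when $p>0$ and $|V|,|W|<2^{n^{\eps/2}}$. For $p>0$ and $|V|,|W|<2^{n^{2/3-\eps}}$ they obtained the exponent $1/2+\eps/6$. For $p=0$, related results are Sellke's theorem on the tensor powers which contain all irreducibles \cite{Se}, and the asymptotics of Kronecker coefficients of characters of nearly maximal degree \cite{Sl}.

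Our first main result has no restriction on the size of the modules.

\begin{MainTheorem}\label{TA}
For every $\eps>0$ there is $N=N(\eps,p)$ with the following property. Let $G=\Si_n$ or $\AAA_n$ with $n\ge N$, and let $V,W$ be $\F G$-modules with $|V|=|G|^x$, $|W|=|G|^y$ and $\max(|V|,|W|)>2$. Then
$$|V\otimes W|\ge|G|^{(1-\eps)(x+y-xy)}.$$
Conversely, for all $x,y\in[0,1]$ there are irreducible modules with $|V|=|G|^{x+o(1)}$, $|W|=|G|^{y+o(1)}$ and $|V\otimes W|=|G|^{x+y-xy+o(1)}$ as $n\to\infty$.
\end{MainTheorem}

The condition $\max(|V|,|W|)>2$ only excludes examples such as $V=W=\triv\oplus\sgn$. In particular, in every characteristic and for large $n$, \eqref{EGrowth} holds as soon as \emph{one} of $|V|,|W|$ is at most $|G|^{\eps/2}$. Also, $2<|V|\le|G|^{1-\delta}$ implies $|V\otimes V|\ge|V|^{1+\delta-o(1)}$.

For more factors, write $t_+=\max(t,0)$, and for $r\ge2$ and $x\in[0,1]$ put
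$$\beta_r(x):=\max\Big\{\big(1-r+r\sqrt{1-x}\big)_+^2,\ \big(\sqrt2-\sqrt{rx}\big)_+^2\Big\},$$
where the second term is omitted if $rx<1/2$.

\begin{MainTheorem}\label{TB}
Let $\eps>0$, $r\ge2$, and $G=\Si_n$ or $\AAA_n$ with $n\ge N(\eps,r,p)$.
\begin{enumerate}[\rm(i)]
\item If $|V_1|\cdots|V_r|=|G|^u$ and $\max|V_i|>2$, then
$$|V_1\otimes\dots\otimes V_r|\ge|G|^{(1-\eps)(1-(1-u/2)_+^2)}.$$
\item If $|V|=|G|^x>2$, then $|V^{\otimes r}|\ge|G|^{(1-\eps)(1-\beta_r(x))}$.
\end{enumerate}
Both exponents are best possible, in the sense of Theorem~\ref{TA}, for all $r$, $u$ and $x$.
\end{MainTheorem}

If all the measures are at most $(1+\delta)^n$, for a suitable $\delta=\delta(\eps,r)>0$, then our proof gives an $N$ independent of $p$. We do not prove such uniformity in general, and for $p>0$ one step (Lemma~\ref{LLocal}) is ineffective.

Both theorems follow from a result on individual products. Let $d(V)$ be the largest dimension of a composition factor of $V$. The irreducible $\F\Si_n$-modules $D^\la$ are labelled by the $p$-regular partitions $\la$ of $n$. Define the \emph{depth} of the node in row $i$ and column $j$ to be $i$ if $p>0$, and $\min(i,j)$ if $p=0$. For $D=D^\la$, let $h_D(1),\dots,h_D(n)$ be the depths of the nodes of $\la$, and set
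$$E(D_1,\dots,D_r):=\max_{\pi_1,\dots,\pi_r\in\Si_n}\ \sum_{y=1}^n\log\min\Big(\sqrt n,\ \prod_{i=1}^rh_{D_i}(\pi_iy)\Big).$$

\begin{MainTheorem}\label{TC}
Let $\eps>0$, $A>1$ and $r\ge1$. Let $D_1,\dots,D_r$ be irreducible $\F\Si_n$-modules, $d=d(D_1\otimes\dots\otimes D_r)$ and $E=E(D_1,\dots,D_r)$.
\begin{enumerate}[\rm(i)]
\item If $\prod\dim D_i\le A^n$ and $n\ge N(\eps,A,r,p)$, then $d\ge(\prod\dim D_i)^{1-\eps}$.
\item We always have $|\log d-E|\le\eps E+Cn$, where $C=C(\eps,r,p)$.
\end{enumerate}
\end{MainTheorem}

The two parts together determine $\log d$ up to a factor $1+o(1)$ in all cases.

Part (ii) is proved in \S\S\ref{SChar}--\ref{SLarge}. It uses a modular substitute for the Cauchy--Schwarz argument of \cite{LST}, together with a bound for the Brauer characters of one family of irreducible modules. This family, and the removal of normal nodes which leads to it, come from Baranov and Kleshchev \cite{BaK}; for $p=2$ it has recently been studied through tilting modules by Coulembier \cite{Co}. Part (i) is proved in \S\ref{SSmall}. It uses the rank theorem of \cite{KLT}, wreath products, and a chain condition for tilting modules in the spirit of Shchigolev \cite{Sh}. Theorems~\ref{TA} and~\ref{TB} are deduced in \S\ref{SGrowth}.

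\section{Preliminaries}
\subsection{General notation}
Modules are finite-dimensional and non-zero. The letter $C$ denotes constants depending only on $\eps,r,p$, which may change from line to line.

We write $V\preceq W$ if every composition factor of $V$ is one of $W$. This relation is preserved by tensor products, induction and restriction. For $J\le G$ we have
\begin{equation}\label{Ed}
d(V)/d(W)\le d(V\otimes W)\le d(V)d(W),\qquad d(V\dar_J)\le d(V)\le[G:J]\,d(V\dar_J);
\end{equation}
the first inequality holds because $V\preceq V\otimes W\otimes W^*$. We omit the subgroup from $\dar$ when it is clear.

For modules over symmetric groups, $V\circ W$ is the module induced from the outer product $V\boxtimes W$. We use \cite{Ja} for the Specht modules $S^\la$, their ordinary characters $\chi^\la$, and the permutation modules $M^\la$. The Brauer character of $V$ is $\varphi_V$. When $p=0$ this is the ordinary character, and all partitions and permutations count as $p$-regular. The number of cycles of a permutation $g$, including fixed points, is $c(g)$.

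If $\la$ does not contain the node $(k+1,k+1)$, it has at most $2k$ hooks of any given length. So the Murnaghan--Nakayama rule gives, for such $\la$,
\begin{equation}\label{EMN}
|\chi^\la(g)|\le(2k)^{c(g)}.
\end{equation}
If $(n_{\mathbf i})$ is a composition of $n$ indexed by $\mathbf i\in(\Z\smallsetminus\{0\})^r$, then
\begin{equation}\label{EMult}
\frac{n!}{\prod n_{\mathbf i}!}\le C^n\prod_{\mathbf i}|i_1\cdots i_r|^{(1+\eps)n_{\mathbf i}}.
\end{equation}
Indeed, the left side is at most $\prod q_{\mathbf i}^{-n_{\mathbf i}}$ for any probability vector $q$, and we take $q_{\mathbf i}$ proportional to $|i_1\cdots i_r|^{-1-\eps}$.

\subsection{Depth and restriction}
Let $o_k(D^\la)$ be the number of nodes of $\la$ of depth greater than $k$. If $o_k(D)=0$, then $\dim D\le(2k)^n$, and $o_k(D')=0$ for all irreducible $D'\preceq D\dar_{\Si_m}$. For $p=0$ this follows from \eqref{EMN} and the branching rule. For $p>0$ it holds because $o_k(D)=0$ is equivalent to $D\preceq(\F^k)^{\otimes n}$.

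\begin{Lemma}\label{LRes}
Let $D=D^\la$ be an irreducible $\F\Si_n$-module and $t\le n$.
\begin{enumerate}[\rm(i)]
\item If $F\preceq D\dar_{\Si_t}$ is irreducible, there is an irreducible $\F\Si_{n-t}$-module $D'$ with $F\boxtimes D'\preceq D\dar$ and $o_k(D')\ge o_k(D)-t$ for all $k$.
\item If $\mu\vdash n-t$ is obtained by deleting some initial columns of $\la$, then a non-zero quotient of $S^\mu$ embeds in $D\dar_{\Si_{n-t}}$. In particular $D^\mu\preceq D\dar$.
\item If $t\ge2o_k(D)$, then $D\dar_{\Si_{n-t}\times\Si_t}$ has an irreducible submodule $D'\boxtimes D''$ with $o_{2k}(D')=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Let $\iota\in\F\Si_t$ be a primitive idempotent with $\iota F\ne0$, and let $D'=D^\mu$ be an irreducible $\F\Si_{n-t}$-submodule of $\iota D$. Then $F\boxtimes D'\preceq D\dar$. Since $D$ is a quotient of $\Ind D'$, we have $D\preceq S^\nu$ for some $\nu\supseteq\mu$. Then $\la\unrhd\nu$, with equality if $p=0$, and the inequality follows.

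(ii) Realize a polytabloid as the product of the Vandermonde determinants of its columns. Under the group permuting the entries of the undeleted columns, it generates a copy of $S^\mu$. Its image in $D^\la$ is non-zero.

(iii) If $p>0$, the columns longer than $2k$ contain at most $t$ nodes, and we apply (ii). If $p=0$, we delete the nodes of depth greater than $k$. After further restriction we get an irreducible $D'\subseteq D\dar_{\Si_{n-t}}$ with $o_{2k}(D')=0$. Take $D''$ in the socle of $\Hom_{\Si_{n-t}}(D',D)$.
\end{proof}

\subsection{Modular branching rules}\label{SSBr}
Let $p>0$. The node $(a,b)$ has residue $b-a\in\Z/p\Z$. We use normal and conormal nodes, the functors $e_i$ and the crystal operators $\tilde e_i$ as in \cite{KBook}. A removable node is normal if no addable node of the same residue lies above it. An addable node is conormal if no removable node of the same residue lies below it. If $\la$ has exactly $a$ normal nodes of residue $i$, then $\tilde e_i^a$ removes them all. We need the following facts, in which all partitions are $p$-regular.
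\begin{enumerate}
\item[(B1)] If $\mu$ is obtained from $\la$ by removing a normal node of residue $i$, then $D^\mu\preceq e_iD^\la$ \cite[Theorem 1.4]{KDec}. If it is obtained by adding a conormal node, then $D^\mu\preceq\Ind D^\la$ \cite[Theorem E$'$]{BKT}.
\item[(B2)] The summand $e_i^aV$ of $V\dar_{\Si_{n-a}}$ is a direct sum of $a!$ isomorphic modules \cite[\S11.2]{KBook}.
\item[(B3)] The involution defined by $D^{\mathbf m(\la)}\cong D^\la\otimes\sgn$ satisfies $\mathbf m\tilde e_i=\tilde e_{-i}\mathbf m$ \cite{KIII}, and $\tilde e_i$ is injective where defined.
\end{enumerate}

\subsection{Tilting modules}
Let $p>0$. Let $T(\la)$ and $L(\la)$ be the indecomposable tilting module and the irreducible module of highest weight $\la$ for a general linear group. We write $(X:T)$ for the multiplicity of $T$ as a direct summand of $X$. Tensor products of tilting modules are tilting. The usual symmetric functions are denoted $\mathsf e,\mathsf h,\mathsf p,\mathsf s$, and $\mathsf p_g$ is the power sum attached to the cycle type of $g$.

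If $\iota\in\F\Si_n$ is a primitive idempotent belonging to $D^\mu$, then the $\GL_k$-module $\iota(\F^k)^{\otimes n}$ is $T(\mu)$ if $\mu$ has at most $k$ rows, and zero otherwise; see \cite{BKLR}. Hence, for $p$-regular partitions with at most $k$ rows and $p$-regular $g$,
\begin{gather}
[D^\la\dar:D^{\mu^1}\boxtimes\dots\boxtimes D^{\mu^s}]=(T(\mu^1)\otimes\dots\otimes T(\mu^s):T(\la)),\label{ESW}\\
\mathsf p_g(x_1,\dots,x_k)=\sum\nolimits_\mu\varphi_{D^\mu}(g)\ch T(\mu).\label{EFrob}
\end{gather}
Likewise $[D^\alpha\circ D^\beta:D^\la]$ is the multiplicity of $T(\alpha)\boxtimes T(\beta)$ in the restriction of $T(\la)$ to a Levi subgroup \cite[Theorem D]{BKLR}.

Let $\Le\le\GL_k$ be a standard Levi subgroup with root lattice $R$. The sum of the weight spaces of $T(\la)$ with weights in $\la+R$ is the tilting $\Le$-module $T_\Le(\la)$ \cite[(1.5)]{Do}. Taking this top layer in a tensor product gives
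\begin{equation}\label{ELevi}
\Big(\bigotimes\nolimits_jT(\mu^j):T(\la)\Big)=\Big(\bigotimes\nolimits_jT_\Le(\mu^j):T_\Le(\la)\Big)\quad\text{if }\ \la-\sum\nolimits_j\mu^j\in R.
\end{equation}
It also follows that
\begin{equation}\label{ERows}
D^\la\preceq D^\alpha\circ D^\beta\quad\text{if the rows of $\la$ are those of $\alpha$ followed by those of $\beta$.}
\end{equation}
We use two more facts, both valid for all $p>0$. Put $\rho=(k-1,\dots,1,0)$.
\begin{enumerate}
\item[(T1)] For a composition $\gamma$ we have $(\bigotimes_j\bigwedge^{\gamma_j}\F^k:T(\mu))=\dim L(\mu')_\gamma$ \cite[Theorem C]{BKLR}, \cite{MP}.
\item[(T2)] The linear map $\mathsf s_\nu\mapsto\mathsf s_{(p-1)\rho+p\nu}$ takes $\ch T(\nu)$ to $\ch T((p-1)\rho+p\nu)$, and no other indecomposable tilting character involves any $\mathsf s_{(p-1)\rho+p\nu}$ \cite[(2.1)]{Do}, \cite[II.10.5]{Jan}.
\end{enumerate}

\section{Ladders and Brauer characters}\label{SChar}
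\subsection{Removing and adding nodes}
Let $p>0$. A partition is $p$-regular exactly when its column lengths $\kappa_1,\kappa_2,\dots$ satisfy $\kappa_j-\kappa_{j+1}\le p-1$ for all $j$. Let $[\kappa_1,\dots,\kappa_u]$ denote the partition whose column lengths are $\kappa_1,\dots,\kappa_u$, followed by the positive terms of
$$\kappa_u-(p-1),\ \kappa_u-2(p-1),\ \dots.$$
We write $[K^u]$ when all $\kappa_j=K$. Note that $[K]$ is a $p$-core, so $D^{[K]}=S^{[K]}$.

\begin{Lemma}\label{LLadder}
Let $\la\vdash n$ be $p$-regular with column lengths $\kappa_j$.
\begin{enumerate}[\rm(i)]
\item $\dim D^\la\ge(ep)^{-n}\prod_j\kappa_j!\ge(a/ep)^ne^{-a\la_1}$ for every $a>0$.
\item $D^{[\kappa_j,\dots,\kappa_{j'}]}\preceq D^\la\dar$ whenever $j\le j'\le\la_1$.
\item If $\la\subseteq\tau=[K^u]$, then $D^\tau\preceq D^\la\circ\F\Si_{|\tau|-n}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $b$ be minimal such that $\kappa_j-\kappa_{j+1}=p-1$ for $b\le j<\la_1$. The bottom nodes of columns $b,\dots,\la_1$ form the \emph{top ladder} of $\la$. They have a common residue $i$. The addable nodes to the right of column $b$ have residue $i-1$ or $i+\kappa_{\la_1}$, both different from $i$. So if the top ladder is removed from left to right, each node is normal when removed, and all the partitions obtained are $p$-regular.

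If the ladder has $s$ nodes, then by (B1) and (B2) its removal divides the dimension by at least $s!\ge(s/e)^s$. All its nodes lie in the first $sp$ rows. Induction gives the first inequality in (i), and the second follows from $\kappa!\ge a^\kappa e^{-a}$.

Unless $\la=[\kappa_1,\dots,\kappa_{j'}]$, we have $b>j'$. So repeated removal of top ladders reaches this partition. Now (ii) follows from Lemma~\ref{LRes}(ii).

For (iii), assume $\la\ne\tau$. Let $b$ be minimal with $\kappa_b<\tau'_b$, and let $b'\ge b$ be minimal with $\kappa_{b'}-\kappa_{b'+1}<p-1$. The node $B=(\kappa_{b'}+1,b')$ is addable, and adding it preserves $p$-regularity. It lies in $\tau$ because $\tau$ is $p$-regular. Its residue is $i=b-\kappa_b-1$.

The removable nodes in columns $b,\dots,b'-1$ have residue $i+1$. The earlier columns agree with those of $[K^u]$, so any removable node in them has the residue of the bottom node of column $b-1$. This is $i-(\kappa_{b-1}-\kappa_b)$, where $1\le\kappa_{b-1}-\kappa_b\le p-1$. Thus $B$ is conormal, and we conclude by (B1) and induction.
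\end{proof}

\subsection{A Brauer character bound}
\begin{Proposition}\label{PSteinberg}
Let $p>0$, $(p-1)\mid K$ and $p\mid u$. The Brauer character $\varphi$ of the $\F\Si_n$-module $D^{[K^u]}$ satisfies $|\varphi(g)|\le C^n\varphi(1)K^{c(g)-n}$ for all $p$-regular $g$.
\end{Proposition}
\begin{proof}
Write $K=(p-1)a$ and $(p-1)u=pv$. We work with $\GL_a$. For $j\ge0$ let $\sigma_j=(p-1)\rho+(j^a)$, and let $\tau_j$ be the partition whose $b$th column has length $\min(K,K+j-(p-1)b)_+$. The partitions $\sigma_0$ and $\tau_0$ are conjugate $p$-cores, so $\mathbf m(\sigma_0)=\tau_0$.

For $j\ge1$, the $a$ nodes of $\sigma_j\smallsetminus\sigma_{j-1}$ are normal for $\sigma_j$, of residue $j-a$, and there are no other removable nodes. The $a$ nodes of $\tau_j\smallsetminus\tau_{j-1}$ form the top ladder of $\tau_j$, and they are its only removable nodes of residue $a-j$. So $\mathbf m(\sigma_j)=\tau_j$ for all $j$, by (B3). Since $\tau_{pv}=[K^u]$, we may replace $[K^u]$ by $\sigma=(p-1)\rho+p(v^a)$.

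We have $a\sigma_1\le2n$, where here $\sigma_1$ is the first part of $\sigma$. So $\varphi(1)\ge(a/C)^n$ by Lemma~\ref{LLadder}(i), and it remains to prove that $|\varphi(g)|\le C^na^{c(g)}$.

Let $f_b=\ch L(b^v)$, regarded as a symmetric function of degree $bv$, and use the Hall inner product. By (T1), the coefficient of $\ch T(v^a)$ in $\mathsf e_\gamma$ is $\langle f_a,\mathsf h_\gamma\rangle$. So its coefficient in $\mathsf s_\nu$ is $\langle f_a,\mathsf s_{\nu'}\rangle$. By \eqref{EFrob} and (T2),
$$\varphi(g)=\sum_\nu\langle f_a,\mathsf s_{\nu'}\rangle\,\chi^{(p-1)\rho+p\nu}(g),$$
where $\nu$ runs over the partitions of $av$ with at most $a$ rows. There are at most $2^n$ terms. By \eqref{EMN} it suffices to show that $\|f_a\|\le C^{av}$.

By (T1), $0\le\langle f_b,\mathsf h_\gamma\rangle\le b^{bv}$. The absolute values of the coefficients of $\mathsf p_j$ in the $\mathsf h$-basis have sum $2^j-1$. Hence $|\langle f_b,\mathsf p_\gamma\rangle|\le(2b)^{bv}$ for all $\gamma$, and so
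$$\|f_b\|\le(2p)^{bv}\qquad(b<p).$$
Write $a=\sum a_jp^j$ in base $p$. Steinberg's tensor product theorem gives $f_a=\prod_jf_{a_j}[p^j]$, where $f[q]=f(x_1^q,x_2^q,\dots)$. For homogeneous $f,f'$ we have
$$\|f[q]\|\le2^{q\deg f}\|f\|,\qquad\|ff'\|\le2^{\deg f+\deg f'}\|f\|\,\|f'\|.$$
The first inequality is seen in the orthogonal basis of power sums. The second holds because induction of class functions has norm at most the square root of the index. Multiply the factors in order of increasing $j$. The $j$th partial product has degree less than $vp^{j+1}$, so these degrees have sum at most $2pav$. This gives $\|f_a\|\le C^{av}$.
\end{proof}

\subsection{Small character ratios give large composition factors}
\begin{Proposition}\label{PTest}
Let $p\ge0$, $0<\eps<1$ and $B,Q\ge1$. Let $X$ be an $\F\Si_m$-module whose Brauer character $\varphi$ satisfies $|\varphi(g)|\le B\varphi(1)Q^{c(g)-m}$ for all $p$-regular $g$. Then
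$$d(X)\ge B^{-1}C^{-m}\min(Q,\sqrt m)^{(1-\eps)m},\qquad C=C(\eps,p).$$
\end{Proposition}
\begin{proof}
Extend $\varphi$ by zero to $\Si_m$. For the usual norm on class functions,
$$\frac{\|\varphi\|^2}{\varphi(1)^2}\le\frac{B^2}{m!}\prod_{j<m}\Big(1+\frac j{Q^2}\Big)\le B^2\Big(\frac em+\frac e{Q^2}\Big)^m.$$
So it suffices to show that $d(X)\ge C^{-m}(\varphi(1)/\|\varphi\|)^{1-\eps}$. If a class function $\psi$ is a linear combination of $s$ ordinary irreducible characters of degree at most $R$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{ECS}
|\psi(1)|\le\sqrt s\,R\,\|\psi\|.
\end{equation}
Since $s\le2^m$, this settles the case $p=0$.

Let $p>0$, and choose $D^\nu\preceq X$ with $R=\dim M^\nu$ maximal. The Brauer character of any $D^\mu$ is a combination of the $\chi^\kappa$ with $\kappa\unrhd\mu$, and these have degree at most $\dim M^\mu$. So $\varphi$ agrees on $p$-regular elements with a combination $\psi$ of irreducible characters of degree at most $R$.

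Choose a complex $p$th root of unity $\omega$ with $|1-\omega|\ge1$, and put
$$\theta(g)=\det(1-\omega g\mid\mathbb C^m)=\prod_{\text{cycles $z$ of $g$}}(1-\omega^{|z|}).$$
This function vanishes on $p$-singular elements, so $\theta\varphi=\theta\psi$. It is a combination of the characters of the $\bigwedge^j\mathbb C^m$, so $\theta\psi$ involves only irreducible characters of degree at most $2^mR$. As $|\theta|\le2^m$ and $|\theta(1)|\ge1$, \eqref{ECS} gives $\varphi(1)\le6^mR\|\varphi\|$. Finally, \eqref{EMult} and Lemma~\ref{LLadder}(i) give
\[R\le C^m\Big(\prod\nolimits_j\nu'_j!\Big)^{1+\eps}\le C^m(\dim D^\nu)^{1+\eps}.\qedhere\]
\end{proof}

\section{Products of large dimension}\label{SLarge}
In this section we prove Theorem~\ref{TC}(ii). We may assume that $\eps$ is small and $n$ is large. Put
$$\ell=\lceil\log n\rceil,\qquad m=\lfloor n/\ell^{r+4}\rfloor,\qquad K_0=\lfloor\sqrt m/\ell\rfloor.$$

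\subsection{Wide modules}
Call an $\F\Si_m$-module $H$ \emph{$K$-wide} if there are modules $X,Y$ with $X\preceq H\otimes Y$ and
$$d(Y)\,|\varphi_X(g)|\le(C_0K^\eps)^m\varphi_X(1)K^{c(g)-m}\quad\text{for all $p$-regular $g$}.$$
Here $C_0=C_0(\eps,r,p)$ is a constant large enough for the next proof.

\begin{Lemma}\label{LWide}
Let $D=D^\la$ be an irreducible module over a symmetric group, with $o_k(D)\ge12\ell^2m$ for some $0\le k<K_0$. Then $D\dar_{\Si_m}$ has a $K$-wide composition factor for some $K$ with $k<K\le2\sqrt m$.
\end{Lemma}
\begin{proof}
\emph{Case 1: $p=0$.} At most $m(1+\log m)$ nodes $(i,j)$ satisfy $ij<m$. So $\la$ has a node of depth greater than $k$ with $ij\ge m$. After tensoring with $\sgn$ if necessary, $i\le j$. Put $K=\min(i,\lceil\sqrt m\,\rceil)$. Then $\la$ contains the rectangle with $K$ rows and $\lceil m/K\rceil$ columns. Choose $\alpha\vdash m$ inside it. Its hook lengths are at most $5m/K$, so $\chi^\alpha(1)\ge(K/5e)^m$. By \eqref{EMN} we can take $H=X=S^\alpha$ and $Y=\triv$.

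\emph{Case 2: $p>0$ and $o_{K_0}(D)>m$.} Let $P=D^{[K_0]}$, a module over $\Si_b$ with $K_0^2/2p\le b\le K_0^2$. Put $R=\lfloor m/b\rfloor\le C\ell^2$. By Lemma~\ref{LLadder}(ii) and the ordinary branching rule applied to the core $[\mu'_1]$, we have $P\preceq D^\mu\dar$ whenever $\mu'_1\ge K_0$. Applying Lemma~\ref{LRes}(i) $R$ times gives $P^{\boxtimes R}\preceq D\dar$.

Choose an irreducible $H\preceq D\dar_{\Si_m}$ with $P^{\boxtimes R}\preceq H\dar$, and let $Y=\Ind_{\Si_b^R}^{\Si_m}\triv$. Then
$$\dim Y\le m^bR^m\le(C\ell^2)^m\le K_0^{\eps m}.$$
The partition $\alpha=R\cdot[K_0]+(m-Rb)$ has $K_0$ rows. The Littlewood--Richardson rule gives $S^\alpha\preceq\Ind P^{\boxtimes R}\preceq H\otimes Y$ and $\chi^\alpha(1)\ge(\dim P)^R$. By Lemma~\ref{LLadder}(i), $(\dim P)^R\ge(K_0/C)^{Rb}$, and $K_0^{m-Rb}\le2^m$. So, by \eqref{EMN}, $H$ is $K_0$-wide with $X=S^\alpha$.

\emph{Case 3: $p>0$ and $o_{K_0}(D)\le m$.} The columns longer than $2K_0$ contain at most $2m$ nodes. So those with length in $(k,2K_0]$ contain at least $10\ell^2m$ nodes. This range is covered by at most $2\ell^2$ intervals of the form $[(1-1/\ell)z,z]$. Hence some consecutive columns contain at least $5m$ nodes in total and have lengths in $[(1-1/\ell)K,K]$, where $K\in(k,2K_0]$ is the length of the first of them.

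Let $u$ be the least multiple of $p$ with $u(1-1/\ell)K\ge m$. Then $uK=m+O(m/\ell)$, so there are at least $u$ of these columns. Lemma~\ref{LLadder}(ii), applied to the first $u$, gives $D^\mu\preceq D\dar$ with $\mu\subseteq[K^u]$ and $|\mu|\ge m$. Let $H$ be an irreducible submodule of $D^\mu\dar_{\Si_m}$. Then $o_K(H)=0$ and $D^\mu\preceq H\circ\F\Si_{|\mu|-m}$.

Choose $0\le q\le p-2$ with $(p-1)\mid K+q$. We pass from $\mu$ to $[K^u]$ by Lemma~\ref{LLadder}(iii), append $q$ rows of length $u-1$ by \eqref{ERows}, and pass to $\tau=[(K+q)^u]$ by Lemma~\ref{LLadder}(iii) again. This shows that
$$D^\tau\preceq H\circ\F\Si_t\circ(\F^p)^{\otimes t'},\qquad t=O(m/\ell),\quad t'=q(u-1)\le2pm/K.$$
Let $X=D^\tau\dar_{\Si_m}$. Since $|\tau|=O(m)$, Proposition~\ref{PSteinberg} gives
$$|\varphi_X(g)|\le C^m\varphi_X(1)K^{c(g)-m}.$$

By Mackey's theorem, every composition factor of $X$ occurs in some module $H_1\circ\F\Si_j\circ(\F^p)^{\otimes j'}$, with $j\le t$, $j'\le t'$ and $H_1\preceq H\dar_{\Si_{m-j-j'}}$ irreducible. Choose an irreducible $\F\Si_{j'}$-module $H_2$ with $H_1\boxtimes H_2\preceq H\dar$. Then $H_2^*\cong H_2\preceq(\F^K)^{\otimes j'}$, so $(\F^p)^{\otimes j'}\preceq H_2\otimes(\F^{pK})^{\otimes j'}$. It follows that $X\preceq H\otimes Y$ for
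$$Y=\bigoplus_{j,j'}\triv_{\Si_{m-j-j'}}\circ\F\Si_j\circ(\F^{pK})^{\otimes j'}.$$
Finally $d(Y)\le2^mm^t(pK)^{t'}\le C^m$, so $H$ is $K$-wide.
\end{proof}

\subsection{The lower bound}
Choose $\pi_1,\dots,\pi_r$ attaining $E$. Let $k_i(y)$ be the largest power of $2$ not exceeding $h_{D_i}(\pi_iy)$. The vector $(k_1(y),\dots,k_r(y))$ takes at most $(2\ell)^r$ values. Cut each of its level sets into blocks of size $m$, and discard the remainders. For each $i$, discard also the $12\ell^2$ blocks on which $k_i$ is largest, or all blocks if there are fewer. Only $O(n/\ell)$ points have been discarded, and they contribute $O(n)$ to $E$. Let $B_1,\dots,B_s$ be the remaining blocks.

Fix $i$, and temporarily order the blocks so that $k_i$ decreases. Then
$$o_{k_i(B_j)-1}(D_i)\ge12\ell^2m+jm.$$
So we can apply Lemmas~\ref{LWide} and~\ref{LRes}(i) alternately, $s$ times. This gives $H_{i1}\boxtimes\dots\boxtimes H_{is}\preceq D_i\dar_{\Si_m^s}$, where $H_{ij}$ is $K_{ij}$-wide and
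$$\min(k_i(B_j),K_0)\le K_{ij}\le2\sqrt m.$$
The factors can be permuted by conjugation, so this conclusion holds for one ordering of the blocks and all $i$. Hence
$$d\ge\prod_{j=1}^sd(H_{1j}\otimes\dots\otimes H_{rj}).$$

Put $Q_j=\prod_iK_{ij}$. Apply Proposition~\ref{PTest} to the tensor product of the $r$ modules $X$ belonging to $H_{1j},\dots,H_{rj}$, and remove the modules $Y$ using \eqref{Ed}. Since $Q_j\le\min(Q_j,\sqrt m)^{2r}$, we get
$$d(H_{1j}\otimes\dots\otimes H_{rj})\ge\frac{\min(Q_j,\sqrt m)^{(1-\eps)m}}{(CQ_j^\eps)^m}\ge C^{-m}\min(Q_j,\sqrt m)^{(1-(2r+1)\eps)m}.$$
As $K_0\ge n^{(1-\eps)/2}$, for $y\in B_j$ we have
$$\min(Q_j,\sqrt m)\ge2^{-r}\min\Big(\sqrt n,\prod\nolimits_ih_{D_i}(\pi_iy)\Big)^{1-\eps}.$$
Therefore $\log d\ge(1-(2r+2)\eps)E-Cn$. This is the required bound, after rescaling $\eps$.

\subsection{The upper bound}
Label a node $(a,b)$ by $a$ if its depth is $a$, and by $-b$ otherwise. The labels of the nodes of $D_i$ define a Young subgroup. Take its linear character which is trivial on the factors with positive label and the sign on the others. By Pieri's rules, $D_i$ is a composition factor of the induced module.

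By Mackey's theorem, each composition factor of $\bigotimes D_i$ then occurs in a module induced from a linear character of the stabilizer of a labelling $y\mapsto(a_1(y),\dots,a_r(y))$. Here $|a_i(y)|=h_{D_i}(\pi_iy)$ for some permutations $\pi_i$. Write this module as $X\circ Y$, where $X$ corresponds to the set $\Omega$ of points with $\prod_i|a_i(y)|\le\sqrt n$. By \eqref{EMult},
$$d(X\circ Y)\le2^n\dim X\cdot\sqrt{(n-|\Omega|)!}\le C^n\,n^{(n-|\Omega|)/2}\prod_{y\in\Omega}\prod_i|a_i(y)|^{1+\eps}\le C^ne^{(1+\eps)E}.$$
This completes the proof of Theorem~\ref{TC}(ii).

\section{Products of at most exponential dimension}\label{SSmall}
\subsection{Small level}\label{SSLevel}
Nothing in this subsection depends on $p$. The \emph{level} of $D^\la$ is $n-\la_1$. By \cite[Theorem 5.1]{GLT}, for $n\ge5$ and $D$ irreducible,
\begin{equation}\label{EGLT}
\text{$D$ or $D\otimes\sgn$ has level at most $2\log_2\dim D$.}
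\end{equation}
Let $q=2$ if $p\ne2$ and $q=3$ if $p=2$, and let $\zeta\in\F$ have order $q$. The rank theorem of \cite{KLT} says that, for an irreducible module of level $l\le n/q$, the largest number of disjoint $q$-cycles with a common $\zeta$-eigenvector is $l$.

\begin{Proposition}\label{PLevel}
Let $n\ge12$, and let $D_1,\dots,D_r$ be irreducible of levels $l_1,\dots,l_r$, where $1\le l=\sum l_i\le n/4$. Then
$$d(D_1\otimes\dots\otimes D_r)\ge\max\Big((n/4l)^l,\ (4er)^{-l}\prod\dim D_i\Big).$$
\end{Proposition}
\begin{proof}
We have $D_i\preceq\triv_{\Si_{n-l_i}}\circ U_i$ for an irreducible $\F\Si_{l_i}$-module $U_i$. Fix $m=\lfloor n/3\rfloor$ disjoint $q$-cycles $z_1,\dots,z_m$, and a copy of $\Si_m$ permuting them rigidly. Choose disjoint sets $I_i\subseteq\{1,\dots,m\}$ of sizes $l_i$.

The module $\triv\circ U_i$ is a sum of copies of $U_i$ indexed by the $l_i$-subsets of $\{1,\dots,n\}$. Consider the common $\zeta$-eigenspace of the $z_j$ with $j\in I_i$. Only subsets meeting each of these cycles exactly once contribute to it, and the group generated by the cycles permutes those subsets regularly. So the eigenspace is the irreducible $\Si(I_i)\times\Si_{n-ql_i}$-module
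\begin{equation}\label{EEigen}
U_i\boxtimes\triv.
\end{equation}
Taking this eigenspace is an exact functor, and by the rank theorem it does not kill $D_i$. So the eigenspace of $D_i$ is also \eqref{EEigen}.

Let $\chi$ be the character of $\langle z_1,\dots,z_m\rangle$ which sends $z_j$ to $\zeta$ for $j\in\bigcup I_i$, and to $1$ otherwise. The $\chi$-eigenspace of $\bigotimes D_i$ contains the irreducible $\prod\Si(I_i)$-module $U_1\boxtimes\dots\boxtimes U_r$. Hence some composition factor of $\bigotimes D_i$ has a $\chi$-eigenspace of dimension at least $\prod\dim U_i$. The character $\chi$ has $\binom ml\ge(n/4l)^l$ conjugates under $\Si_m$, so this factor has dimension at least $(n/4l)^l\prod\dim U_i$. On the other hand,
\[\prod\dim D_i\le\prod\binom n{l_i}\dim U_i\le(ern/l)^l\prod\dim U_i.\qedhere\]
\end{proof}

If $l/n$ is small, then $(4er)^l\le(n/4l)^{\eps l}$. Together with \eqref{EGLT} this gives:

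\begin{Corollary}\label{CLevel}
There is $\delta=\delta(\eps,r)>0$ such that $d(\bigotimes D_i)\ge(\prod\dim D_i)^{1-\eps}$ whenever $n\ge12$ and $\prod\dim D_i\le(1+\delta)^n$.
\end{Corollary}

\subsection{Bounded depth}
The next lemma says that almost all of the dimension of a module of bounded depth is visible on a product of symmetric groups of bounded degree.

\begin{Lemma}\label{LLocal}
Let $p>0$, $k\ge1$ and $\eta>0$. There is $B$ with the following property. For every $p$-regular $\la\vdash n$ with at most $k$ rows, there are $b\le B$, $s\le n/b$ and an irreducible $\F\Si_b$-module $F$ such that
$$F^{\boxtimes s}\preceq D^\la\dar\qquad\text{and}\qquad(\dim F)^s\ge e^{-\eta n}\dim D^\la.$$
\end{Lemma}
\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. If the lemma fails, choose a counterexample $\la\vdash n$ for each $B=1,2,\dots$. Clearly $n>B$. Passing to a subsequence, we may assume that
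$$\la/n\to\xi\in\mathbb R^k\qquad\text{and}\qquad n^{-1}\log\dim D^\la\to\alpha\in[0,\log k].$$

Suppose that $\xi_k=0$, so that $t=k\la_k=o(n)$. By Lemma~\ref{LRes}(ii), $D^\la\dar_{\Si_{n-t}\times\Si_t}$ has an irreducible submodule $D'\boxtimes D''$ with $o_{k-1}(D')=0$. Then $\dim D^\la\le\binom ntk^t\dim D'=e^{o(n)}\dim D'$. The inductive hypothesis for $D'$ and $\eta/2$ gives a contradiction.

So $\xi_k>0$. Let $\Le\le\GL_k$ be the Levi subgroup whose blocks are the level sets of $\xi$. Let $\gamma>0$ be the smallest among $\xi_k$ and the non-zero differences $\xi_i-\xi_{i+1}$. Fix $\theta>0$, small in terms of $\gamma,\eta,k$. After discarding initial terms, all terms of the sequence satisfy
$$n\ge\theta^{-2},\qquad|\la_i/n-\xi_i|\le\theta^2,\qquad|n^{-1}\log\dim D^\la-\alpha|\le\theta.$$

The characters of the indecomposable tilting $\Le$-modules form a basis of the character ring of $\Le$, which is Noetherian. Consider the direct summands of the modules $T_\Le(\la)\otimes Y$, with $Y$ tilting and $\la$ among the first $j$ terms. Their characters span an ideal, and these ideals stabilize as $j$ grows. Hence there is one term $\mu\vdash b$ with the following property, where $X=T_\Le(\mu)$: for infinitely many terms $\la$, the module $T_\Le(\la)$ is a summand of some $X\otimes Y$. Take such a $\la\vdash n$ far along the sequence.

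The evaluation map $X\otimes X^*\to\F$ splits after tensoring with $X$. So it splits after tensoring with $T_\Le(\la)$. Iterating, we see that
\begin{equation}\label{ESummand}
T_\Le(\la)\text{ is a summand of }(X\otimes X^*)^{\otimes s}\otimes T_\Le(\la),\qquad s=\lfloor(1-\theta)n/b\rfloor.
\end{equation}
Define a linear character $\chi$ of $\Le$ by $\chi_i=\lceil b\xi_i(1+6\theta^2/\gamma)\rceil$. Put $\nu=\chi-w\mu$ and $\kappa=\la-s\chi$, where $w$ reverses each block. Then
$$|\nu_i-6\theta^2b\xi_i/\gamma|\le2\theta^2b,\qquad\kappa_i=n\big(\theta\xi_i+O_\gamma(\theta^2)\big).$$
So $\nu$ and $\kappa$ have positive entries, which decrease strictly from each block to the next. Within a block, their consecutive differences are those of $\mu$ in reverse order and those of $\la$, respectively. Thus $\nu$ and $\kappa$ are $p$-regular partitions.

We have $T_\Le(\nu)=X^*\otimes\chi$ and $T_\Le(\kappa)=T_\Le(\la)\otimes\chi^{-s}$. So the tensor product in \eqref{ESummand} equals $(T_\Le(\mu)\otimes T_\Le(\nu))^{\otimes s}\otimes T_\Le(\kappa)$. By \eqref{ELevi} and \eqref{ESW}, $(D^\mu)^{\boxtimes s}\preceq D^\la\dar$. Finally,
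$$s\log\dim D^\mu\ge(\alpha-O_k(\theta))n\ge\log\dim D^\la-\eta n.$$
This is a contradiction once $\la$ was chosen as a counterexample for some $B\ge b$.
\end{proof}

\begin{Proposition}\label{PBounded}
Fix $p,k,r$ and $\eta>0$. If $n$ is large and $D_1,\dots,D_r$ are irreducible with $o_k(D_i)=0$, then $d(\bigotimes D_i)\ge e^{-\eta n}\prod\dim D_i$.
\end{Proposition}
\begin{proof}
Let $p=0$, and put $Q=(2k)^{2r}$. By \eqref{EMN}, the character $\psi$ of $\bigotimes D_i$ satisfies $\|\psi\|^2\le\frac1{n!}\sum_gQ^{c(g)}=\binom{n+Q-1}n$. There are $e^{o(n)}$ irreducible characters, so \eqref{ECS} gives the result.

Let $p>0$. Take $B$ and $b_i,s_i,F_i$ from Lemma~\ref{LLocal} for the modules $D_i$. Fix a large integer $a$, and put
$$s=\lfloor n/a\rfloor,\qquad u_i=\lfloor s_ia/n\rfloor,\qquad J_i=\Si_{b_i}^{u_i}\le\Si_a,\qquad W_i=F_i^{\boxtimes u_i}.$$
Then $s_i-n/a-a\le u_is\le s_i$, so $W_i^{\boxtimes s}\preceq D_i\dar_{J_i^s}$. The wreath products $J_i\wr\Si_s\le\Si_a\wr\Si_s\le\Si_n$ all have the same top group $\Si_s$. By Clifford theory, $D_i\dar_{J_i\wr\Si_s}$ has a composition factor $W_i^{\otimes s}\otimes U_i$, where $\Si_s$ permutes the tensor factors of $W_i^{\otimes s}$ and $U_i$ is an $\F\Si_s$-module. Restricting to the top group gives
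$$(\F^Q)^{\otimes s}\otimes U_1\otimes\dots\otimes U_r\preceq(D_1\otimes\dots\otimes D_r)\dar_{\Si_s},\qquad Q=\prod\dim W_i.$$

The Brauer character $\varphi$ of the left side satisfies $|\varphi(g)|\le\varphi(1)Q^{c(g)-s}$. Also $Q\le k^{ra}\le\sqrt s$ for large $n$. By Proposition~\ref{PTest},
$$d\Big(\bigotimes D_i\Big)\ge C_1^{-n/a}Q^{(1-\eta)s}\ge C_1^{-n/a}\,k^{-r\eta n}\,e^{-r\eta n}\,(B!)^{-r(n/a+a)}\prod\dim D_i.$$
Here $C_1=C_1(\eta,p)$ and $B$ do not depend on $a$. Taking $a$ and then $n$ large, we lose at most $e^{O_{k,r}(\eta)n}$. Now rescale $\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{TC}(i)}
By Corollary~\ref{CLevel} we may assume that $\prod\dim D_i\ge(1+\delta)^n$. It is then enough to prove $d\ge e^{-\eps'n}\prod\dim D_i$ for any given $\eps'>0$.

Put $O_j=\sum_io_{2^j}(D_i)$. Theorem~\ref{TC}(ii) with $r=1$ shows that
$$\sum_{j\ge1}O_j\le\sum_{i,y}\log_2h_{D_i}(y)\le3\sum_iE(D_i)\le A'n,\qquad A'=A'(A,r,p).$$
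Let $\eta>0$ be small. The harmonic series diverges, so there is $j\ge1$, bounded in terms of $A'$ and $\eta$, with $jO_j\le\eta n$. Put $k=2^{j+1}$ and $t=2O_j$. Then $t\le2\eta n$ and $(2k)^t\le2^{6\eta n}$.

Consider the Young subgroup $\Si_{n-rt}\times\Si_t^r$, with factors numbered $0,1,\dots,r$. Its index is at most $\binom nt^r$. Apply Lemma~\ref{LRes}(iii) to $D_i$, with $\Si_t$ the $i$th factor, and restrict further. We obtain an irreducible submodule $D_{i0}\boxtimes\dots\boxtimes D_{ir}$ of $D_i\dar$ with $o_k(D_{ia})=0$ for $a\ne i$. By Frobenius reciprocity,
$$\dim D_i\le\binom nt^r\prod_a\dim D_{ia}.$$
Proposition~\ref{PBounded} applies to the modules $D_{i0}$. For $a\ge1$, all the $D_{ia}$ except $D_{aa}$ have dimension at most $(2k)^t$. So \eqref{Ed} gives $d(\bigotimes_iD_{ia})\ge(2k)^{-2rt}\prod_i\dim D_{ia}$. Therefore
$$d\ge\prod_{a=0}^rd\Big(\bigotimes\nolimits_iD_{ia}\Big)\ge e^{-\eta n}\,2^{-12r^2\eta n}\binom nt^{-r^2}\prod\dim D_i.$$
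For small $\eta$ this is the required inequality.\qed

\section{Tensor product growth}\label{SGrowth}
\subsection{A balancing lemma}
For functions $f_1,\dots,f_r:\{1,\dots,n\}\to[0,1]$ put
$$\Delta(f_1,\dots,f_r)=\min_{\pi_1,\dots,\pi_r\in\Si_n}\frac1n\sum_y(1-S(y))_+,\qquad S(y)=\sum_if_i(\pi_iy).$$

\begin{Lemma}\label{LBalance}
Let $r\ge2$, let $f_i$ have mean $x_i$, and let $u=\sum x_i$. Then
\begin{enumerate}[\rm(i)]
\item $\Delta\le\prod(1-x_i)$;
\item $\Delta\le(1-u/2)_+^2$;
\item $\Delta\le\beta_r(x)$ if all the $f_i$ are equal, with mean $x$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (i), use $(1-S(y))_+\le\prod(1-f_i(\pi_iy))$ and average over all the $\pi_i$.

For the other parts choose the $\pi_i$ to minimize $\sum S(y)^2$. Let $\mu=S(y_0)$ be the minimum of $S$. We may assume $\mu<1$. If $S\le\mu+\varrho$ everywhere and $\mu+\varrho\ge1$, then convexity gives
\begin{equation}\label{EChord}
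\Delta\le(1-\mu)(\mu+\varrho-u)/\varrho.
\end{equation}
Suppose that a summand $a$ of $S(y)$ can be exchanged with a smaller summand $b$ of $S(y_0)$. Then minimality gives $S(y)-\mu\le a-b$. If $S(y)>\mu$, such an exchange is possible within some coordinate $i$. So we can take $\varrho=1$, and (ii) follows from \eqref{EChord} and the AM--GM inequality.

In (iii), any two summands can be exchanged. Indeed, a distribution of $r$ copies of $\{1,\dots,n\}$ into $n$ groups of $r$ is an $r$-regular bipartite multigraph, and so splits into $r$ permutations. Let $S(y)>\mu$, and let $a$ and $b$ be the largest summands of $S(y)$ and $S(y_0)$. If $a>b$, then $S(y)-\mu\le1-\mu/r$. Otherwise, exchanging $a$ with the smallest summand of $S(y_0)$ gives $S(y)-\mu\le a\le\mu$. So we can take $\varrho=\max(1-\mu/r,\mu)$.

If $\varrho=\mu$, then $1/2\le\mu\le u\le2\mu<2$, and \eqref{EChord} gives
$$\Delta\le2+u-2\mu-u/\mu\le(\sqrt2-\sqrt u)^2.$$
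Otherwise put $w=\mu/r$, $w'=(x-w)/(1-w)$ and $w_0=1-\sqrt{1-x}$. Since $\mu\le u\le\mu+\varrho$, both $w$ and $w'$ lie in $[0,1/r]$. Also $(1-w)(1-w')=1-x$, so $w_0\le1/r$ and $ww'\le w_0^2$. Now \eqref{EChord} reads
\[\Delta\le(1-rw)(1-rw')=1-rx+(r^2-r)ww'\le(1-rw_0)^2.\qedhere\]
\end{proof}

For an irreducible $\F\Si_n$-module $D$ put $f_D=\min(1,2\log h_D/\log n)$. Then
\begin{equation}\label{EDelta}
E(D_1,\dots,D_r)=\tfrac12\,n\log n\,\big(1-\Delta(f_{D_1},\dots,f_{D_r})\big).
\end{equation}
In particular, $E(D)$ is $\frac12n\log n$ times the mean of $f_D$.

\subsection{Symmetric groups}
By \eqref{EGLT}, for $z\ge2$ the number of irreducible $\F\Si_n$-modules of dimension at most $z$ is $e^{O(\sqrt{\log z})}$. By \eqref{EGLT} and Proposition~\ref{PLevel} with $r=1$, their least dimension greater than $1$ tends to infinity with $n$. By Clifford theory the same holds for $\AAA_n$. So for both groups and large $n$, uniformly in $p$,
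\begin{equation}\label{EPl}
d(V)^2\le|V|\le2\,d(V)^{2+\eps}.
\end{equation}

We prove the three lower bounds of Theorems~\ref{TA} and~\ref{TB} together, first for $G=\Si_n$. Let $|V_i|=|G|^{x_i}$ and $u=\sum x_i$. Let $\Gamma$ be the claimed exponent, that is, $x_1+x_2-x_1x_2$, or $1-(1-u/2)_+^2$, or $1-\beta_r(x_1)$ with all $V_i$ equal. In each case $\Gamma$ is a Lipschitz function of the $x_i$, and $c_ru\le\Gamma\le u$ for some $c_r>0$. So it suffices to prove
\begin{equation}\label{EGoal}
2\log d\Big(\bigotimes V_i\Big)\ge(\Gamma-O_r(\eps u))\log|G|.
\end{equation}

Let $D_i$ be a largest composition factor of $V_i$, with the same choice for equal $V_i$. Some $D_i$ has dimension greater than $1$, so $u\log|G|\to\infty$. By \eqref{EPl},
$$2\log\dim D_i=(x_i+O(\eps u))\log|G|.$$
Let $C$ be a constant for which Theorem~\ref{TC}(ii) holds with $1$ and with $r$ factors, and put $A=e^{C/\eps}$. If $\prod\dim D_i\le A^n$, then \eqref{EGoal} follows from Theorem~\ref{TC}(i), since $\Gamma\le u$.

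Otherwise $Cn\le\eps u\log|G|$. By Theorem~\ref{TC}(ii), the mean of $f_{D_i}$ is $x_i+O(\eps u)$. By Lemma~\ref{LBalance}, $1-\Delta(f_{D_1},\dots,f_{D_r})\ge\Gamma-O_r(\eps u)$. Now \eqref{EGoal} follows from \eqref{EDelta} and Theorem~\ref{TC}(ii).

If all $|V_i|\le(1+\delta)^n$ with $\delta$ small, only Corollary~\ref{CLevel} is needed, and so $N$ does not depend on $p$.

\subsection{Alternating groups}
Let $G=\AAA_n$, and let $D_i^\circ$ be a largest composition factor of $V_i$. Let $D_i$ be an irreducible $\F\Si_n$-module lying over it, of least possible level. Then $\dim D_i^\circ\le\dim D_i\le2\dim D_i^\circ$. To reduce to the previous subsection it suffices to show that
\begin{equation}\label{EAlt}
d\Big(\bigotimes D_i\Big)\le d\Big(\bigotimes D_i^\circ\Big)\Big(\prod\dim D_i\Big)^\eps.
\end{equation}

The module $D_i^\circ$ and its conjugate under $(n-1,n)$ agree on $\AAA_{n-2}$. Hence $D_i\dar_{\AAA_n}\preceq D_i^\circ\otimes\Ind_{\AAA_{n-2}}^{\AAA_n}\triv$, and \eqref{Ed} gives
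\begin{equation}\label{EAlt2}
d\Big(\bigotimes D_i^\circ\Big)\le d\Big(\bigotimes D_i\Big)\le2n^{2r}d\Big(\bigotimes D_i^\circ\Big).
\end{equation}
By \eqref{EGLT}, this proves \eqref{EAlt} if some $D_i$ has level greater than $n/5$.

Otherwise we claim that $D_i\dar_{\AAA_n}=D_i^\circ$ for all $i$. The factor $2n^{2r}$ can then be replaced by $2$, and \eqref{EAlt} follows. Suppose, to the contrary, that a module $D$ of level $l\le n/5$ is induced from $\AAA_n$. If $p\ne2$, then $D\cong D\otimes\sgn$. By \eqref{EEigen}, a set of $\lfloor n/2\rfloor$ disjoint transpositions has a common eigenvector with exactly $l$ eigenvalues $-1$. Twisting gives one with $\lfloor n/2\rfloor-l>l$ such eigenvalues, contradicting the rank theorem. If $p=2$, a transposition in $\Si_{n-3l}$ acts freely on $D$, and hence on the direct summand \eqref{EEigen}. But it acts trivially there. This proves the claim. The argument is uniform in $p$.

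\subsection{Sharpness}
Fix $0\le b_1\le b_2\le1$ and $w\in[0,1]$, and put $k_i=\lceil n^{b_i/2}/\log n\rceil$. Choose a partition of $n$ of the form
$$\la=(k_2,k_2-1,\dots,1)+(a_2^{k_2})+(a_1^{k_1})+(a_0),$$
with $a_2k_2=wn+o(n)$ and $a_1k_1=(1-w)n+o(n)$. It has distinct parts, so it is $p$-regular. All but $o(n)$ of its nodes have depth equal to their row number. So $f_{D^\la}$ differs by $o(1)$ in mean from a function equal to $b_2$ on a proportion $w$ of the points and to $b_1$ on the others.

By Theorem~\ref{TC}(ii), \eqref{EDelta}, \eqref{EPl} and \eqref{EAlt2}, it remains to attain the bounds of Lemma~\ref{LBalance} with functions taking at most two values.

For Theorem~\ref{TA}, let $f_1$ be the constant $x$, and let $f_2$ be the indicator function of a set of density $y$. Then $\Delta=(1-x)(1-y)$. For Theorem~\ref{TB}(i) with $u\le2$, take $x=y=u/2$ and let the other $f_i$ be zero. For $u\ge2$ the exponent is $1$, and there is nothing to prove.

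For Theorem~\ref{TB}(ii), suppose first that $w_0=1-\sqrt{1-x}\le1/r$. Let $f$ equal $1$ on a proportion $w_0$ of the points and $w_0$ elsewhere. It has mean $x$. For any $\pi_i$ we have $S=rw_0$ on a proportion at least $1-rw_0$ of the points, so $\Delta\ge(1-rw_0)^2$.

Suppose next that $1/2\le rx\le2$, and put $b=\sqrt{rx/2}\in[1/2,1]$. Let $f$ equal $b$ on a proportion $2b/r$ of the points and $0$ elsewhere. It has mean $x$. For any $\pi_i$, the function $j=S/b$ takes non-negative integer values and has mean $2b$. Since $(1-bj)_+\ge(1-b)(2-j)$ for all such values,
$$\Delta\ge2(1-b)^2=(\sqrt2-\sqrt{rx})^2.$$
So each term in the definition of $\beta_r(x)$ is a lower bound for $\Delta$ for some function of mean $x$. This completes the proofs of Theorems~\ref{TA} and~\ref{TB}.

\end{document}
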